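\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\cx{\preceq_{\mathrm{cx}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\title{On the Complete Mixability of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all large $d$, every convex body in $\R^d$ carries $d+1$ uniformly distributed random points whose average is almost surely the centroid. The number $d+1$ is optimal. We deduce that for $q\geq d+2$ the sums of $q$ arbitrarily coupled uniform vectors are exactly the random vectors allowed by Jensen's inequality. This extends a one-dimensional theorem of Mao, Wang and Wang. Both results hold in every dimension once the number of summands also exceeds a universal constant.
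\end{abstract}
\maketitle

\section{Introduction}

A probability measure $\rho$ on $\R^d$ is \emph{$q$-completely mixable}, or \emph{$q$-mixable} for short, if there are random vectors $Y_1,\dots,Y_q$, each with law $\rho$, whose sum is almost surely constant. Deciding which laws have this property is an old question about variance reduction, see \cite{GR81,RU02,WW11}. Its vector-valued form is one of the open directions in R. Wang's survey \cite{Wan15}. The basic case is the following.

\begin{prob}[Mixability problem]\label{M}
Is the uniform distribution on every convex body $K\subset\R^d$ completely mixable? If so, how many summands are needed?
\end{prob}

In dimension one much is known. The uniform law on an interval is $q$-mixable for all $q\geq2$ \cite{GR81}. Symmetric unimodal densities are treated in \cite{RU02}, monotone densities in \cite{WW11}, and concave densities in \cite{PWW12}. These proofs depend on the order of the real line. In higher dimensions, the examples known to us come from symmetry or product structure, as for balls and cubes. A simplex shows that the dimension must enter the answer: a point close to a vertex cannot be balanced by fewer than $d$ other points.

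Problem \ref{M} asks whether one particular law, a point mass, is the law of a sum. It is natural to ask for all of them. We write $X\cx Y$ if $\E[f(X)]\leq\E[f(Y)]$ for every convex function $f$. If $Y_1,\dots,Y_q$ have the same law as $Y$, then $Y_1+\cdots+Y_q\cx qY$ by Jensen's inequality.

\begin{prob}[Aggregation problem]\label{A}
Let $Y$ be uniform on a convex body $K\subset\R^d$. Is every random vector $X\cx qY$ a sum of $q$ uniform vectors on $K$?
\end{prob}

T. Mao, B. Wang and R. Wang \cite[Theorem 5]{MWW19} showed that on the line the answer is yes for $q\geq3$. It is no for $q=2$. For Gaussian variables the analogous statement is false for every $q$, by work of S. Johnston \cite[Theorem 4.2, Corollary 4.4]{Joh25}. We know of no earlier answer to Problem \ref{A} for any body of dimension $d\geq2$.

We answer both questions, in every dimension and for every convex body.

\begin{thm}[Mixability]\label{thm:mix}
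There is a universal integer $q_0$ such that for every $d\geq1$, every convex body $K\subset\R^d$ and every $q\geq\max(d+1,q_0)$, the uniform distribution on $K$ is $q$-mixable.
\end{thm}

A simplex is not $q$-mixable for any $q\leq d$. Thus the answer to Problem \ref{M} is exactly $d+1$ in all large dimensions.

\begin{thm}[Sums of uniform vectors]\label{thm:sum}
Let $Y$ be uniform on a convex body $K\subset\R^d$, and let $q\geq\max(d+2,q_0)$. A random vector $X$ has the law of a sum of $q$ uniform vectors on $K$ if and only if $X\cx qY$.
\end{thm}

For $q\leq d$, this equivalence fails for \emph{every} convex body in $\R^d$, see Proposition \ref{prop:sharp}. Both theorems pass to densities that are powers of concave functions.

\begin{cor}\label{cor:power}
Let $m\geq1$ be an integer, and let $Y$ have density proportional to $g^m$, where $g$ is continuous, concave and nonnegative on a convex body in $\R^d$. The law of $Y$ is $q$-mixable for $q\geq\max(d+m+1,q_0)$, and the number $d+m+1$ cannot be lowered. For $q\geq\max(d+m+2,q_0)$, the sums of $q$ copies of $Y$ are exactly the vectors $X\cx qY$.
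\end{cor}

Theorem \ref{thm:mix} also evaluates a family of multi-marginal transport problems. For $q\geq\max(d+1,q_0)$ and convex $f$, the least value of $\E[f(Y_1+\cdots+Y_q)]$ over all couplings of uniform vectors on $K$ is $f(q\,\E[Y])$. The case $f(x)=|x|^2$ is the repulsive harmonic problem studied in \cite{DGN17}.

Two things remain undecided. Theorem \ref{thm:mix} says nothing about the finitely many pairs $(d,q)$ with $d+1\leq q<q_0$, and we have not computed $q_0$. In Problem \ref{A}, even for large $d$, we do not settle the single value $q=d+1$.

\medskip

Our starting point is the solution of Talagrand's convexity problem by D. Hua, A. Song and S. Tudose \cite{HST26}. They select, among all martingale couplings given by Strassen's theorem, the one of maximal entropy. Its conditional laws are log-concave, which reduces a statement about an arbitrary dominated vector to a statement about log-concave pieces. This idea is theirs, and Sections \ref{sec:reduce} and \ref{sec:entropy} follow their argument closely.

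Log-concavity is not enough for our purpose, because a log-concave law can need arbitrarily many summands, even on an interval. We therefore maximize a quadratic entropy in place of Shannon's. Their softmax densities are then replaced by the sparsemax map of \cite{MA16}, and the conditional densities become \emph{concave}. A concave density is the projection of a convex body with one more dimension. This is the source of the number $d+2$.

The same device is used in the proof of Theorem \ref{thm:mix}. That proof also needs a substitute for the Gaussian calculus of \cite{HST26}, which we build from B. Klartag's logarithmic bound on the Poincar\'e constant of convex bodies \cite{Kla23}. The recent dimension-free bound, see \cite{BKL26}, is not needed.

\subsection{Outline}
In Section \ref{sec:reduce} we deduce Theorem \ref{thm:sum} from Theorem \ref{thm:mix} and from the existence of concave conditional densities, which is proved in Section \ref{sec:entropy}.

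By duality, Theorem \ref{thm:mix} asks for the following. Given a cost function on $K$, find $q$ points whose average is the centroid and whose average cost is at most the mean cost. Section \ref{sec:large} shows that $o(q)$ points of moderate cost can correct a sizeable error in the sum exactly. This suffices unless most of the available savings come from points far from the centroid. Section \ref{sec:single} shows how to balance one such point with $q-1$ others. This is the step that needs $q\geq d+1$. The two constructions are combined in Section \ref{sec:proof}. Appendix \ref{app} contains the lower bounds and the proof of Corollary \ref{cor:power}.

\subsection{Statement on A.I. use}
This paper was written by an A.I. system and has not been refereed. The bibliographic details of the older references were not rechecked against the originals.

\section{Basic properties of convex bodies and mixable laws}\label{sec:basic}

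\subsection{Notations}
A convex body is a compact convex set with nonempty interior. We write $B$ for the closed Euclidean unit ball, $A_{(k)}$ for the Minkowski sum of $k$ copies of $A$, and $\mathcal W_2$ for the quadratic Wasserstein distance. We put $f_\pm=\max(\pm f,0)$. The letter $C$ denotes universal constants.

When a convex body $K\subset\R^n$ is fixed, $\rho$ is the uniform probability measure on $K$ and $W\sim\rho$. A \emph{density} is a probability density with respect to $\rho$. The \emph{barycenter} of a density $h$ is $\int xh\,d\rho$.

\subsection{Isotropic bodies}
The body $K$ is \emph{isotropic} if $W$ has mean zero and identity covariance. Every convex body is isotropic after an invertible affine map, and affine images of $q$-mixable laws are $q$-mixable. We use the following published facts about an isotropic body $K\subset\R^n$.

\begin{enumerate}
\item[(F1)] $B\subset K\subset(n+1)B$ \cite[Theorem 4.1]{KLS95}.
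\item[(F2)] For a unit vector $\theta$, the Lebesgue density of $\langle\theta,W\rangle$ is at most $1$, and $\P[\langle\theta,W\rangle\geq0]\geq1/e$. Moreover $\P[|W|>t\sqrt n]\leq e^{1-t}$ for $t>0$ \cite[Section 5]{LV07}.
\item[(F3)] The Poincar\'e inequality $\Var_\rho f\leq\kappa^2\int|\nabla f|^2d\rho$ holds with $\kappa^2=C\log(n+1)$ \cite{Kla23}.
\end{enumerate}

The Poincar\'e inequality with constant $\kappa^2$ has two further consequences.

\begin{enumerate}
\item[(F4)] $\mathcal W_2(h\rho,\rho)^2\leq4\kappa^2\Var_\rho h$ for every density $h$ \cite{Liu20}.
\item[(F5)] $\mathcal W_2(\rho^{*m},\mathcal N(0,mI_n))^2\leq\kappa^2n$ for every $m\geq1$ \cite[Theorem 4.1]{CFP19}.
\end{enumerate}

\subsection{Duality}
A tuple $(w_1,\dots,w_q)\in K^q$ is called \emph{balanced} if $w_1+\cdots+w_q=0$. The next lemma is standard.

\begin{lem}\label{lem:dual}
Let $K$ have centroid $0$. Suppose that for every continuous $\varphi\colon K\to\R$ there is a balanced tuple with $\sum_i\varphi(w_i)\leq q\int\varphi\,d\rho$. Then $\rho$ is $q$-mixable.
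\end{lem}

\begin{proof}
Consider the measures $\E[\frac1q\sum_i\delta_{w_i}]$, where $(w_i)$ is a random balanced tuple. They form a weakly compact convex set. By hypothesis no continuous function strictly separates $\rho$ from this set, so $\rho$ belongs to it. After a uniformly random permutation of the corresponding tuple, each entry has law $\rho$.
\end{proof}

\subsection{Extremal densities}

\begin{lem}\label{lem:mult}
Let $y$ be the barycenter of a density bounded by $\Lambda/2$.
\begin{enumerate}
\item[(i)] There is an affine function $\ell$ such that $\min(\ell_+,\Lambda)$ is a density with barycenter $y$.
\item[(ii)] Given a continuous $\varphi\colon K\to\R$, there are an affine function $\ell$ and a density $h\leq\Lambda$ with barycenter $y$ such that $h=\Lambda$ on $\{\varphi<\ell\}$ and $h=0$ on $\{\varphi>\ell\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H=\{h\in L^2(\rho):0\leq h\leq\Lambda\}$, and let $\mathcal Z\subset\R^{n+1}$ be the convex set of moments $\int(1,x)h\,d\rho$ with $h\in\mathcal H$. If the moment of $h$ lies on the boundary of $\mathcal Z$, then $h$ maximizes $\int\ell h\,d\rho$ over $\mathcal H$ for some nonzero affine $\ell$. This forces $h=\Lambda1_{\{\ell>0\}}$ almost everywhere. Hence $(1,y)$ is interior to $\mathcal Z$.

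Let $J(h)=\frac12\int h^2d\rho$ in case (i), and $J(h)=\int\varphi h\,d\rho$ in case (ii). By weak compactness, $J$ attains its minimum among the elements of $\mathcal H$ with a given moment. The minimal value is a finite convex function on $\mathcal Z$, so it has a subgradient at $(1,y)$. Therefore a minimizer with moment $(1,y)$ also minimizes $J(h)-\int\ell h\,d\rho$ over all of $\mathcal H$, for some affine $\ell$. Minimizing pointwise gives both claims.
\end{proof}

\section{Convex domination implies sum of uniform vectors}\label{sec:reduce}

Here we derive Theorem \ref{thm:sum} from Theorem \ref{thm:mix} and the following counterpart of the log-concave coupling of \cite{HST26}.

\begin{prop}\label{prop:concave}
Let $Y$ be uniform on a convex body $K\subset\R^d$ with centroid $0$. Let $X\cx Y$ take the values $x_1,\dots,x_m$ with positive probabilities $p_1,\dots,p_m$, and let $0<\eps<1$. There are affine functions $\ell_1,\dots,\ell_m$ and a convex function $\tau\colon\R^d\to\R$ such that the functions $f_i=(\ell_i-\tau)_+$ satisfy
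$$\sum_{i=1}^mp_if_i=1,\qquad\E[f_i(Y)]=1,\qquad\E[Yf_i(Y)]=(1-\eps)x_i.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Necessity is Jensen's inequality. For sufficiency, translate $K$ so that its centroid is $0$ and replace $X$ by $X/q$. Given $X\cx Y$, we must show that $X$ is an average of $q$ uniform vectors on $K$.

The laws of such averages form a weakly closed set, because $K^q$ is compact. Testing the domination against $\dist(\cdot,K)$ shows that $X\in K$ almost surely. Conditional expectations of $X$ with respect to fine finite partitions of $K$ approximate $X$, and they are still dominated by $Y$. It is therefore enough to represent $(1-\eps)X$ when $X$ takes finitely many values and $0<\eps<1$.

Apply Proposition \ref{prop:concave} and set
$$K_i=\{(y,u)\in K\times\R:\ 0\leq u\leq\ell_i(y)-\tau(y)\}.$$
This is a convex body in $\R^{d+1}$, and its uniform distribution projects onto $f_i\rho$. Since $q\geq\max(d+2,q_0)$, Theorem \ref{thm:mix} shows that $f_i\rho$ is $q$-mixable. So there are $q$ vectors with law $f_i\rho$ whose average is $(1-\eps)x_i$.

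Choose the index $i$ with probability $p_i$ and use the corresponding $q$ vectors. Each of them now has law $\sum_ip_if_i\rho=\rho$, and their average has the law of $(1-\eps)X$.
\end{proof}

\section{Proof of Proposition \ref{prop:concave}}\label{sec:entropy}

We want to maximize the quadratic entropy $-\sum_ip_i\E[f_i(Y)^2]$ under the stated constraints. As in \cite{HST26}, it is easier to solve the dual problem, which has finitely many variables.

\subsection{The pointwise problem}
For $z\in\R^m$ let
$$\Phi(z)=\max\Big\{\sum_ip_i\big(z_ia_i-\tfrac12a_i^2\big):\ a_i\geq0,\ \sum_ip_ia_i=1\Big\}.$$
The unique maximizer is $a_i(z)=(z_i-T(z))_+$, where $T(z)$ is the unique real number with $\sum_ip_i(z_i-T(z))_+=1$. The epigraph of $T$ is the convex set
$$\Big\{(z,s):\sum_ip_i(z_i-s)_+\leq1\Big\},$$
so $T$ is convex. Since the maximizer is unique, the convex function $\Phi$ is continuously differentiable, with $\partial_i\Phi=p_ia_i$. Adding a constant to every $z_i$ adds the same constant to $\Phi$. Finally, testing with a vector $a$ that has one nonzero entry gives
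\begin{equation}\label{eq:Phi}
\Phi(z)\geq\max_iz_i-c,\qquad c=\frac1{2\min_ip_i}.
\end{equation}

\subsection{The dual problem}
For a tuple $\ell=(\ell_1,\dots,\ell_m)$ of affine functions define
$$G(\ell)=\sum_ip_i\ell_i\big((1-\eps)x_i\big)-\E\big[\Phi(\ell_1(Y),\dots,\ell_m(Y))\big].$$
Both $X$ and $Y$ are centered, so $G$ does not change when the same affine function is added to all the $\ell_i$. It thus suffices to maximize $G$ on the subspace where $\sum_ip_i\ell_i=0$.

On this subspace $\sum_ip_i\ell_i(0)=0$. With $F=\max_i\ell_i$, we get
$$\sum_ip_i\ell_i\big((1-\eps)x_i\big)=(1-\eps)\sum_ip_i\ell_i(x_i)\leq(1-\eps)\E[F(X)]\leq(1-\eps)\E[F(Y)].$$
By \eqref{eq:Phi}, $G(\ell)\leq c-\eps\,\E[F(Y)]$. Now $F\geq0$, and $F$ vanishes on $K$ only if all the $\ell_i$ are zero. Hence $\ell\mapsto\E[F(Y)]$ is continuous, positively homogeneous and positive away from the origin of the subspace. It follows that $G$ attains a global maximum at some $\ell$.

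Put $\tau(y)=T(\ell_1(y),\dots,\ell_m(y))$ and $f_i=(\ell_i-\tau)_+$. Then $\tau$ is convex and $\sum_ip_if_i=1$. Differentiating $G$ with respect to $\ell_i$ in the direction of an affine function $b$ gives
$$b\big((1-\eps)x_i\big)=\E[b(Y)f_i(Y)].$$
These are the remaining constraints. \qed

\section{Sums of large subsets of a convex body}\label{sec:large}

In Sections \ref{sec:large}, \ref{sec:single} and \ref{sec:proof}, the integer $q$ is larger than a universal constant, and $K\subset\R^n$ is an isotropic body with $n\leq q$. All asymptotic notation refers to $q\to\infty$ and is uniform in $n$, $K$ and the other data. We fix
$$\eta=q^{-1/10},\qquad\kappa^2=C\log q,$$
with $C$ large enough for (F3), (F4) and (F5) to hold.

\begin{prop}\label{prop:large}
Let $A\subset K$ be compact with $\rho(A)\geq1-\eta$, and let $q^{3/4}\leq k\leq q$. Then $A_{(k)}$ contains every $t$ with $|t|\leq k/2000$.
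\end{prop}

Fix such a set $A$. Let $\sigma=\rho(\,\cdot\mid A)$, and let $S_j$ denote a sum of $j$ independent vectors with law $\sigma$.

\subsection{Small moves inside $A$}

\begin{lem}\label{lem:move}
If $|y|\leq1/20$, there are random vectors $Z\sim\sigma$ and $Z'\in A$ such that
$$\E[Z'-Z]=y,\qquad\E|Z'-Z|^2\leq800\kappa^2|y|^2.$$
\end{lem}

\begin{proof}
Assume $y\neq0$ and put $\eps=20|y|\leq1$. Let $\mathcal Y$ be the set of means $\E[Z'-Z]$ over all pairs with $Z\sim\sigma$, $Z'\in A$ and $\E|Z'-Z|^2\leq2\kappa^2\eps^2$. This set is convex. We show that for each unit vector $\theta$ it has an element $z$ with $\langle\theta,z\rangle\geq\eps/10$. Then $\mathcal Y$ contains the open ball of radius $\eps/10$, and in particular it contains $y$.

Let $H=\{x:\langle\theta,x\rangle\geq0\}$ and $h=1+\eps(1_H-\rho(H))$. This is a density with $h\leq2$ and $\Var_\rho h\leq\eps^2/4$. The density bound in (F2) gives $\E|\langle\theta,W\rangle|\geq1/4$, so
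$$\int\langle\theta,x\rangle h\,d\rho=\frac\eps2\,\E|\langle\theta,W\rangle|\geq\frac\eps8.$$
By (F4) we can couple $W\sim\rho$ and $W'\sim h\rho$ with $\E|W'-W|^2\leq\kappa^2\eps^2$. The event $\mathcal E=\{W\in A,\ W'\in A\}$ fails with probability at most $3\eta$. By Cauchy--Schwarz,
$$\E\big[\langle\theta,W'-W\rangle1_{\mathcal E}\big]\geq\frac\eps8-\kappa\eps\sqrt{3\eta}\geq\frac\eps{10}.$$
Now condition on $W\in A$. Set $Z=W$, and set $Z'=W'$ on $\mathcal E$ and $Z'=W$ otherwise. The conditioning multiplies the last expectation, and the bound on the second moment, by $1/\rho(A)\in[1,2]$. So this pair has the required properties.
\end{proof}

\subsection{Absorbing a fixed vector}

\begin{lem}\label{lem:absorb}
If $q^{3/5}\leq j\leq q$ and $|t|\leq j/320$, then $\P[S_j+t\in A_{(j)}]=1-o(1)$.
\end{lem}

\begin{proof}
Define
$$\delta(i,r)=\sup_{|t|\leq r}\P[S_i+t\notin A_{(i)}].$$
Adding one more point of $A$ shows that $\delta(i+1,r)\leq\delta(i,r)$.

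One point absorbs a very small vector. Indeed, for $|t|\leq1$, (F1) gives $(1-|t|)K+t\subset K$. Hence $\P[W+t\notin K]\leq n|t|$, while $\P[W+t\in K\setminus A]\leq\eta$. Therefore
\begin{equation}\label{eq:base}
\delta(1,q^{-2})\leq\frac{\eta+1/q}{1-\eta}=o(1).
\end{equation}

Next, a block of $L$ points trades a vector for a smaller one. We claim that for $r>0$ and $r'\leq L/20$,
\begin{equation}\label{eq:step}
\delta(i+L,r')\leq\delta(i,r)+\frac{800\kappa^2}{L}\Big(\frac{r'}r\Big)^2.
\end{equation}
Let $|t|\leq r'$. Take $L$ independent copies $(Z_a,Z_a')$ of the pair given by Lemma \ref{lem:move} for $y=t/L$, all independent of $S_i$. The vector $e=t-\sum_a(Z_a'-Z_a)$ is a sum of $L$ independent centered terms, so $\E|e|^2\leq800\kappa^2|t|^2/L$. Moreover
$$S_i+\sum_aZ_a+t=(S_i+e)+\sum_aZ_a'.$$
The left side has the law of $S_{i+L}+t$. The right side lies in $A_{(i+L)}$ whenever $S_i+e\in A_{(i)}$. Since $e$ is independent of $S_i$, Chebyshev's inequality proves \eqref{eq:step}.

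Take $L=\lfloor(j-1)/15\rfloor$, so that $L\geq j/16\geq q^{1/2}$. Put $r_a=\min(q^{-2+a/5},L/20)$ for $0\leq a\leq15$. Start from \eqref{eq:base} and apply \eqref{eq:step} fifteen times, passing from $r_a$ to $r_{a+1}$. Each step adds at most $800\kappa^2q^{-1/10}=o(1)$. We end with at most $j$ points and with the radius $r_{15}=L/20\geq j/320$.
\end{proof}

\subsection{Approximate cancellation}

\begin{lem}\label{lem:cancel}
Let $h\leq16$ be a density with barycenter $b$, and let $S$ be a sum of $m\leq q$ independent vectors with law $h\rho$. There is a coupling of $S$ with a copy $S'$ such that
$$\E|S+S'-2mb|\leq18\kappa\sqrt q.$$
\end{lem}

\begin{proof}
By (F4), $\mathcal W_2(h\rho,\rho)\leq8\kappa$, and centering $h\rho$ does not increase this distance. Summing $m$ independent copies of a centered coupling shows that the law of $S-mb$ is within $8\kappa\sqrt m$ of $\rho^{*m}$. By (F5), it is within $9\kappa\sqrt q$ of $\mathcal N(0,mI_n)$. The latter law is symmetric, so the laws of $S-mb$ and $-(S-mb)$ are within $18\kappa\sqrt q$ of each other.
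\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Write $k=4j+i$ with $0\leq i\leq3$. By Markov's inequality, $A$ contains a point $a$ with $|a|\leq2\sqrt n$. It suffices to show that $t'=t-ia$ lies in $A_{(4j)}$.

The barycenter $b$ of $\sigma$ satisfies $|b|\leq\sqrt\eta/(1-\eta)=o(1)$, by isotropy and Cauchy--Schwarz. Let $(U_1,U_1')$ and $(U_2,U_2')$ be independent copies of the coupling of $S_j$ with itself given by Lemma \ref{lem:cancel}. Set
$$e_1=\frac{t'}2-U_1-U_1',\qquad e_2=\frac{t'}2-U_2-U_2'.$$
We have $|t'|/2\leq j/1000+o(j)$ and $\kappa\sqrt q=o(j)$. So $|e_1|$ and $|e_2|$ are at most $j/320$ with probability $1-o(1)$.

We let each pair absorb the error of the other. Since $e_2$ is independent of $U_1$, and $e_1$ of $U_2$, Lemma \ref{lem:absorb} shows that $U_1+e_2$ and $U_2+e_1$ both lie in $A_{(j)}$ with probability $1-o(1)$. On that event,
$$t'=(U_1+e_2)+U_1'+(U_2+e_1)+U_2'\in A_{(4j)}.\qedhere$$
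\end{proof}

\section{Balancing a single point}\label{sec:single}

In this section $2\leq n\leq q-1$. For $w$ in the interior of $K$ set
$$r(w)=\max\{|v|:w+v\in K,\ w-v\in K\},\qquad M(w)=\frac{64n^2}{r(w)}.$$
Thus $r(w)$ is the radius of the Macbeath region of $w$, a classical object in the study of floating bodies \cite{BL88}. By (F1), $0<r(w)\leq2n$, and so $M(w)\geq1$.

\begin{prop}\label{prop:single}
Let $f\geq0$ be continuous on $K$, and let $w$ be an interior point. There are $w_2,\dots,w_q\in K$ with $w+w_2+\cdots+w_q=0$ and
$$f(w_i)\leq\frac{2M(w)}\eta\int f\,d\rho\qquad(2\leq i\leq q).$$
Moreover $\int M^{5/4}d\rho\leq Cn^5$.
\end{prop}

\subsection{A bounded density opposite to $w$}
The classical inclusion $-K\subset nK$ shows that $-w/n\in K$. We need a quantitative form of it.

\begin{lem}\label{lem:shell}
The point $-w/n$ is the barycenter of a density bounded by $M(w)$.
\end{lem}

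\begin{proof}
The barycenters of densities bounded by $M(w)$ form a compact convex set. So it is enough to fix a unit vector $\theta$, write $X(x)=\langle\theta,x\rangle$ and $t=\langle\theta,w\rangle$, and find such a density $h$ with $\int(X+t/n)h\,d\rho\leq0$. If $t\leq0$, take $h=1$. Assume now that $t>0$.

Let $r=r(w)$ and $\eps=r/(16n^3)$, so that $n\eps\leq1/16$. Consider
$$K'=(1-\eps)K+\eps w\subset K,\qquad\Sigma=K\setminus K'.$$
The body $K'$ has measure $(1-\eps)^n$ and centroid $\eps w$. Hence $n\eps/2\leq\rho(\Sigma)\leq n\eps$, and
\begin{equation}\label{eq:shell}
\int_\Sigma\Big(X+\frac tn\Big)d\rho=\frac tn\rho(\Sigma)-t\eps(1-\eps)^n\leq t\eps\big(1-(1-\eps)^n\big)\leq tn\eps^2.
\end{equation}

We next show that $\Sigma$ has enough mass in $\{X\geq0\}$. Choose $v$ with $|v|=r$, $w\pm v\in K$ and $\langle\theta,v\rangle\geq0$. Let $D=K'\cap\{X\geq0\}$. By (F2), $\rho(D)\geq1/e-n\eps\geq1/4$. Since $K'+\eps v=(1-\eps)K+\eps(w+v)\subset K$, we have
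$$(D+\eps v)\setminus D\subset\Sigma\cap\{X\geq0\}.$$
A line parallel to $v$ meets $D$ in a segment of length $s\leq4n$, by (F1). It meets $(D+\eps v)\setminus D$ in a set of length $\min(s,\eps r)\geq s\eps r/(4n)$. Therefore
$$\rho(\Sigma\cap\{X\geq0\})\geq\frac{\eps r}{16n}=n^2\eps^2.$$

Remove from $\Sigma$ a subset of $\{X\geq0\}$ of measure exactly $n^2\eps^2$, and call the rest $\Sigma'$. This lowers the integral in \eqref{eq:shell} by at least $tn\eps^2$, so $\int_{\Sigma'}(X+t/n)\,d\rho\leq0$. Also $\rho(\Sigma')\geq n\eps/4=1/M(w)$. The density $h=1_{\Sigma'}/\rho(\Sigma')$ is as required.
\end{proof}

\subsection{Few points have a small Macbeath region}

\begin{lem}\label{lem:macbeath}
For $0<s\leq1$ we have $\P[r(W)<s/2]\leq4n^2s^{3/2}$.
\end{lem}

\begin{proof}
Let $g$ be the gauge of $K$. It is convex and positively homogeneous, and it is $1$-Lipschitz because $B\subset K$. Write $W=\lambda\xi$ with $\lambda=g(W)$ and $\xi\in\partial K$. Then $\lambda$ is independent of $\xi$, and $\P[\lambda\leq u]=u^n$ for $0\leq u\leq1$. For a unit vector $e$ put
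$$\Delta_e(x)=g(x+se)+g(x-se)-2g(x)\geq0.$$

We first bound $\E[\Delta_e(\xi)]$. On a line parallel to $e$, the function $g$ is convex and its slope increases by at most $2$ in total. So the integral of $\Delta_e$ over the line is at most $2s^2$. Since $K$ contains the segment $[-e,e]$, Steiner symmetrization gives $\vol_n(K)\geq\frac2n\vol_{n-1}(K|e^\perp)$, where $K|e^\perp$ is the orthogonal projection. Hence $\E[\Delta_e(W)]\leq ns^2$.

The function $Q(u)=g(\xi+ue)+g(\xi-ue)-2$ is convex and vanishes at $0$. Thus $\Delta_e(W)=\lambda Q(s/\lambda)\geq Q(s)=\Delta_e(\xi)$, and
\begin{equation}\label{eq:second}
\E[\Delta_e(\xi)]\leq ns^2.
\end{equation}

Fix a two-dimensional subspace. Choose in it a set $\mathcal N$ of at most $3/\sqrt s$ unit vectors, so that every line through $0$ in the subspace makes an angle at most $\sqrt s$ with one of them. Let $p$ be a subgradient of $g$ at $\xi$, so $|p|\leq1$. The subspace contains a line orthogonal to $p$, hence some $e\in\mathcal N$ has $|\langle p,e\rangle|\leq\sqrt s$. For this $e$, convexity gives $g(\xi\mp se)\geq1-s^{3/2}$. Consequently
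$$g(\xi\pm se)\leq1+\Gamma(\xi),\qquad\Gamma(\xi):=s^{3/2}+\sum_{e'\in\mathcal N}\Delta_{e'}(\xi).$$

If $\lambda\leq1/2$, then $W+\frac12B\subset K$ and $r(W)\geq s/2$. If $1/2\leq\lambda\leq1-\Gamma(\xi)$, then $W\pm\lambda se\in K$, and again $r(W)\geq s/2$. By independence and \eqref{eq:second},
$$\P[r(W)<s/2]\leq\P[\lambda>1-\Gamma(\xi)]\leq n\,\E[\Gamma(\xi)]\leq n\big(s^{3/2}+3ns^{3/2}\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Lemma \ref{lem:macbeath} gives $\E[r(W)^{-5/4}]\leq Cn^2$, since $5/4<3/2$. This proves the bound on $\int M^{5/4}d\rho$.

Because $q-1\geq n$, the point $y=-w/(q-1)$ is a convex combination of $-w/n$ and $0$. By Lemma \ref{lem:shell}, it is the barycenter of a density bounded by $M(w)$. By Lemma \ref{lem:mult}(i), it is also the barycenter of a density of the form $h=\min(\ell_+,2M(w))$ with $\ell$ affine. The set
$$\widetilde K=\{(x,u)\in K\times\R:\ 0\leq u\leq\min(\ell(x),2M(w))\}$$
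is a convex body of dimension $n+1\leq q$, and its uniform distribution projects onto $h\rho$.

Let $A$ be the compact set of points $(x,u)\in\widetilde K$ with $f(x)\leq2M(w)\eta^{-1}\int f\,d\rho$. By Markov's inequality, $A$ has relative volume at least $1-\eta$ in $\widetilde K$. Apply Proposition \ref{prop:large} to an isotropic image of $\widetilde K$, with $k=q-1$ and $t=0$. It shows that the centroid of $\widetilde K$ is the average of $q-1$ points of $A$. Their projections to $\R^n$ have average $y$, and we take them as $w_2,\dots,w_q$.
\end{proof}

\section{Proof of the Mixability Theorem}\label{sec:proof}

We now prove Theorem \ref{thm:mix}. Let $K\subset\R^n$ be isotropic with $n\leq q-1$, and let $\varphi\colon K\to\R$ be continuous. We verify the hypothesis of Lemma \ref{lem:dual}.

Apply Lemma \ref{lem:mult}(ii) with $y=0$ and $\Lambda=16$, and put $\psi=\varphi-\ell$. We obtain a density $h\leq16$ with barycenter $0$, equal to $16$ on $\{\psi<0\}$ and to $0$ on $\{\psi>0\}$. Set
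$$R=q^{3/5},\qquad u_\pm=\int\psi_\pm\,d\rho,\qquad u_0=\int_{\{|x|\leq R\}}\psi_-\,d\rho.$$
The average of $\ell$ over any balanced tuple is $\ell(0)=\int\ell\,d\rho$. So it is enough to find a balanced tuple such that
\begin{equation}\label{eq:goal}
\sum_{i=1}^q\psi(w_i)\leq q(u_+-u_-).
\end{equation}

\subsection{First case: $u_+\geq2u_-$ or $u_0\geq u_-/4$}
Let $m=\lfloor(q-q^{4/5})/2\rfloor$ and $k=q-2m$. Then $m\geq q/3$ and $q^{4/5}\leq k\leq q^{4/5}+2$. We will take $2m$ points from the compact set $E=\{\psi\leq0\}$, and correct their sum with $k$ further points.

Let $Z_1,\dots,Z_m$ be independent with law $h\rho$, and let $S$ be their sum. The $Z_i$ lie in $E$ almost surely. The function $D(s)=\dist(-s,E_{(m)})$ is $1$-Lipschitz, and Lemma \ref{lem:cancel} gives $\E[D(S)]\leq18\kappa\sqrt q$.

Replacing $Z_i$ by a fixed point $z$ with $|z|\leq R$ moves $S$ by at most $R+|Z_i|$, and $\E|Z_i|\leq4\sqrt n$. Hence
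$$\E[D(S)\mid Z_i=z]\leq18\kappa\sqrt q+R+4\sqrt n\leq2R,$$
and so $\P[D(S)\leq8R\mid Z_i=z]\geq3/4$. Since $h=16$ wherever $\psi_->0$, we get
$$\E\Big[1_{\{D(S)\leq8R\}}\sum_{i=1}^m\psi_-(Z_i)\Big]\geq\frac34\cdot m\cdot16u_0\geq4qu_0.$$
The event $\{D(S)\leq8R\}$ has positive probability. Therefore there are points $z_1,\dots,z_m$ and $z_1',\dots,z_m'$ in $E$ with
$$\sum_{i=1}^m\psi(z_i)\leq-4qu_0,\qquad\Big|\sum_{i=1}^m(z_i+z_i')\Big|\leq8R\leq\frac k{2000}.$$

The compact set $A=\{\psi\leq u_+/\eta\}$ has measure at least $1-\eta$. By Proposition \ref{prop:large}, there are $k$ points of $A$ with sum $-\sum_i(z_i+z_i')$. Together with the $z_i$ and the $z_i'$ they form a balanced tuple. As $k/\eta\leq q/2$, this tuple satisfies
$$\sum_{i=1}^q\psi(w_i)\leq-4qu_0+\frac q2u_+.$$
Under either assumption of this case, the right side is at most $q(u_+-u_-)$.

\subsection{Second case: $u_+<2u_-$ and $u_0<u_-/4$}
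Let $F$ be the set of interior points $w$ with $|w|>R$ and $\psi(w)<0$. Then $\int_F\psi\,d\rho\leq-\frac34u_-<0$. In particular $\rho(F)>0$, which forces $n\geq2$ by (F1). By (F2), $\rho(F)\leq\exp(1-q^{1/10})$. H\"older's inequality and Proposition \ref{prop:single} give
$$\int_FM\,d\rho\leq Cq^4\rho(F)^{1/5}\leq\frac\eta{16q}.$$

Apply Proposition \ref{prop:single} with $f=\psi_+$. Every $w\in F$ belongs to a balanced tuple on which the sum of $\psi$ is at most
$$c(w)=\psi(w)+\frac{2qu_+}\eta M(w).$$
Using $u_+<2u_-$, we find
$$\int_Fc\,d\rho\leq-\frac34u_-+\frac14u_-=-\frac12u_-.$$
So some $w\in F$ has $c(w)\leq-u_-/(2\rho(F))\leq-qu_-$, and its tuple satisfies \eqref{eq:goal}.

Every estimate in Sections \ref{sec:large}, \ref{sec:single} and \ref{sec:proof} holds once $q$ exceeds a universal constant, which we take as $q_0$. This proves Theorem \ref{thm:mix}. \qed

\appendix

\section{Sharpness and power-concave densities}\label{app}

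\begin{prop}\label{prop:sharp}
Let $1\leq q\leq d$. The uniform distribution on a simplex in $\R^d$ is not $q$-mixable. Moreover, if $Y$ is uniform on any convex body $K\subset\R^d$, there is a vector $X\cx qY$ that is not a sum of $q$ uniform vectors on $K$.
\end{prop}

\begin{proof}
Let $\lambda$ be a barycentric coordinate of a simplex $\Delta$. If $Y_1,\dots,Y_q$ are uniform on $\Delta$ with constant sum, then
$$\lambda(Y_1)\leq\sum_i\lambda(Y_i)=\frac q{d+1}<1\quad\text{almost surely}.$$
This is impossible for a uniform point of $\Delta$.

For the second claim, choose a simplex $\Delta\subset K$ with centroid $c$. Let $X=qc$ if $Y\in\Delta$, and $X=qY$ otherwise. Then $X/q$ is a conditional expectation of $Y$, so $X\cx qY$. Suppose that $X$ has the law of $S=Y_1+\cdots+Y_q$, with each $Y_i$ uniform on $K$. For the convex function $f=\dist(\cdot,\Delta)$, the two sides of
$$f(S/q)\leq\frac1q\sum_if(Y_i)$$
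have the same expectation, so they agree almost surely. Thus all the $Y_i$ lie in $\Delta$ on the event $\{S=qc\}$. This event has probability $\rho(\Delta)$, so it coincides almost surely with each event $\{Y_i\in\Delta\}$. Conditionally on it, the $Y_i$ are uniform on $\Delta$ and have constant sum. This contradicts the first claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Let $K$ be the domain of $g$, and let $(Y,U)$ be uniform on the convex body
$$\{(y,u)\in K\times\R^m:\ |u|\leq g(y)\}\subset\R^{d+m}.$$
Its first component has density proportional to $g^m$. Projecting the coupling of Theorem \ref{thm:mix} gives the mixability statement.

Since $\E[U\mid Y]=0$, the relation $X\cx qY$ implies $(X,0)\cx q(Y,U)$. Theorem \ref{thm:sum} and the same projection give the statement about sums.

Finally, consider the density proportional to $(1-y_1-\cdots-y_d)^m$ on the standard simplex. Its first coordinate is nonnegative, has mean $1/(d+m+1)$, and takes values arbitrarily close to $1$. As in Proposition \ref{prop:sharp}, this law is not $q$-mixable for $q\leq d+m$.
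\end{proof}

\end{document}
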